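\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\rG}{\bm{G}}
\newcommand{\Ga}{\bm{G}^{(\alpha)}}
\newcommand{\dA}{\delta^{(A)}}
\newcommand{\dB}{\delta^{(B)}}
\newcommand{\teps}{\tilde{\varepsilon}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}
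\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An interpolation proof of the spectral approximation\\ for the separable covariance mixture model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper gives a short proof of Deitmar's non-asymptotic approximation of the resolvents of $\frac1n\bY\bY^*$ and $\frac1n\bY^*\bY$ for data-matrices
\[
\bY=\sum_{r=1}^R A_r\bX B_r ,
\]
where $\bX$ has independent standardized entries and the $A_r$, $B_r$ are deterministic. The linearized resolvent is joined to its deterministic equivalent by an explicit path, and the error along this path is bounded by Gr\"onwall's inequality (see Theorem~\ref{Thm_Mean}). No stability analysis of the limiting equations, no reduction to Gaussian entries and no bound on $\|\bX\|$ is needed. The resulting statement (Theorem~\ref{Thm_Main}) contains the original one (Corollary~\ref{Cor_Deitmar}). It holds for all $n$, requires three moments instead of six, and drops the non-degeneracy and identifiability assumptions.
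\end{abstract}

\section{Introduction}
Let $\bX$ be a random $(d\times n)$-matrix with independent standardized entries. The limiting spectrum of $\frac1n\bY\bY^*$ is classical for $\bY=\Sigma^{1/2}\bX$ (cf.\ \cite{MP}) and for separable data $\bY=\Sigma_1^{1/2}\bX\Sigma_2^{1/2}$ (cf.\ \cite{Zhang}). Sums of independent separable components are treated in \cite{HP25,HP26}, provided that the covariance matrices on each side commute. Deitmar \cite{Deitmar} introduced the \textit{separable covariance mixture model}
\begin{equation}\label{Eq_Y}
\bY=\sum_{r=1}^R A_r\bX B_r
\end{equation}
with deterministic $A_r\in\C^{d\times d}$ and $B_r\in\C^{n\times n}$ that need not commute. The main result there, Theorem~2.4, approximates normalized traces of the resolvents by deterministic quantities, up to an error of order $n^{\varepsilon-1/2}$.

The proof in \cite{Deitmar} has three parts. A contraction argument shows that near-solutions of a dual system of equations are close to its solution. Stein's lemma and Gaussian concentration show that Gaussian data produce near-solutions. A Lindeberg comparison, supported by moment bounds on $\|\bX\|$, then removes the Gaussian assumption.

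The present proof never considers near-solutions. It starts from an exact solution and deforms it into the random resolvent. Its ingredients are:
\begin{itemize}
\item a path of resolvents $\rG_t$, all bounded by the same constant, which begins at the deterministic equivalent and ends at the linearized resolvent (see (\ref{Eq_Path})),
\item an expansion in one entry of $\bX$ at a time (Lemma~\ref{Lemma_Expansion}), which bounds the derivative of $\E[\rG_t]$ by the error already made, so that Gr\"onwall's inequality applies,
\item McDiarmid's inequality, which turns the bound in mean into a tail bound (Section~\ref{Section_ProofMain}).
\end{itemize}
Uniqueness of the solution is a consequence of the approximation, and its existence follows from Brouwer's fixed point theorem. The origins of these tools are discussed in Subsection~\ref{Subsection_MDE}.

\subsection{Model and notation}
For $\bY$ as in (\ref{Eq_Y}) and $z\in\C^+=\{z\in\C\mid\Im(z)>0\}$, put
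\[
\bS=\tfrac1n\bY\bY^*,\qquad \tilde\bS=\tfrac1n\bY^*\bY,\qquad
\bR(z)=(\bS-z\Id_d)^{-1},\qquad \tilde\bR(z)=(\tilde\bS-z\Id_n)^{-1}.
\]
The spectral, Frobenius and trace norms are written $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. They satisfy
\[
\|T\|\le\|T\|_F\le\|T\|_1\le\operatorname{rank}(T)\|T\|,\qquad
\|T_1TT_2\|_1\le\|T_1\|\,\|T\|_1\|T_2\|,\qquad |\tr(T)|\le\|T\|_1 .
\]
For a square matrix $W$, let $\Im(W)=\frac1{2i}(W-W^*)$, and let $\succeq$, $\succ$ denote the semi-definite and the strict order. Two elementary facts are used repeatedly. For $v>0$,
\begin{equation}\label{Eq_InvBound}
\Im(W)\succeq v\Id\quad\Longrightarrow\quad W\text{ is invertible and }\|W^{-1}\|\le 1/v ,
\end{equation}
because $|u^*Wu|\ge v\,u^*u$ for every vector $u$. For invertible $W$,
\begin{equation}\label{Eq_ImInv}
\Im(-W^{-1})=W^{-1}\Im(W)(W^{-1})^* .
\end{equation}
For $\delta\in\C^{R\times R}$, $Q\in\C^{d\times d}$ and $\tilde Q\in\C^{n\times n}$, define the linear maps
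\begin{align*}
\cA[\delta]&=\sum_{r,s=1}^R\delta_{r,s}A_rA_s^*, &
\cT_A[Q]&=\Big(\tfrac1n\tr(A_rA_s^*Q)\Big)_{r,s\le R},\\
\cB[\delta]&=\sum_{r,s=1}^R\delta_{r,s}B_s^*B_r, &
\cT_B[\tilde Q]&=\Big(\tfrac1n\tr(B_s^*B_r\tilde Q)\Big)_{r,s\le R}.
\end{align*}
All four preserve positive semi-definiteness, and therefore commute with $\Im$. Indeed, with $A_u=\sum_ru_rA_r$ one has $\cA[uu^*]=A_uA_u^*$ and $u^*\cT_A[Q]u=\frac1n\tr(A_{\bar u}^*QA_{\bar u})$, and the other two maps are handled in the same way. The empirical matrix-valued Stieltjes transforms and the Gram matrices of \cite{Deitmar} are
\[
\hat\delta^{(A)}(z)=\cT_A[\bR(z)],\qquad \hat\delta^{(B)}(z)=\cT_B[\tilde\bR(z)],\qquad
\bG^{(A)}=\cT_A[\Id_d],\qquad \bG^{(B)}=\cT_B[\Id_n].
\]

\subsection{Deterministic equivalents}
A pair $(\dA,\dB)$ of $(R\times R)$-matrices is called \textit{admissible at $z\in\C^+$} if $\Im(\dA)\succeq0$ and $\Im(\dB)\succeq0$, the matrices
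\begin{equation}\label{Eq_P}
P=-\frac1z\big(\Id_d+\cA[\dB]\big)^{-1}\qquad\text{and}\qquad
\tilde P=-\frac1z\big(\Id_n+\cB[\dA]\big)^{-1}
\end{equation}
exist, and the dual system of equations
\begin{equation}\label{Eq_Dual}
\dA=\cT_A[P],\qquad \dB=\cT_B[\tilde P]
\end{equation}
holds. The next theorem contains Theorem~1.1 of \cite{Deitmar} and is proved in Section~\ref{Section_ProofDetEquiv}. Only part (a) is relevant to the main result.

\begin{theorem}[Deterministic equivalents]\label{Thm_DetEquiv}
Let $A_1,\dots,A_R\in\C^{d\times d}$ and $B_1,\dots,B_R\in\C^{n\times n}$ be arbitrary.
\begin{enumerate}[label=\alph*)]
\item At every $z\in\C^+$ there is exactly one admissible pair $(\dA(z),\dB(z))$. If $\bG^{(A)}$ and $\bG^{(B)}$ are non-singular, then $\Im(\dA(z))\succ0$ and $\Im(\dB(z))\succ0$.
\item The functions $\dA$ and $\dB$ are the Stieltjes transforms of unique positive semi-definite matrix-valued measures, whose total masses are $\bG^{(A)}$ and $\bG^{(B)}$. The function $-\frac1z-\sum_{r,s}\dA_{r,s}(z)\dB_{r,s}(z)$ is the Stieltjes transform of a unique probability measure. For $c_*$ and $\sigma^2$ as in Assumption~\ref{Assumption}, all three measures are supported in $[0,\sigma^4(1+\sqrt{c_*})^2]$.
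\end{enumerate}
\end{theorem}

The matrices (\ref{Eq_P}) belonging to this pair are denoted by $P(z)$ and $\tilde P(z)$.

\subsection{The matrix Dyson equation}\label{Subsection_MDE}
Split matrices $T\in\C^{(d+n)\times(d+n)}$ into blocks $T_{11},T_{12},T_{21},T_{22}$, with $T_{11}$ of size $d\times d$, and set
\begin{equation}\label{Eq_HS}
\bH=\frac1{\sqrt n}\begin{pmatrix}0&\bY\\ \bY^*&0\end{pmatrix},\qquad
\cS[T]=\begin{pmatrix}\cA[\cT_B[T_{22}]]&0\\0&\cB[\cT_A[T_{11}]]\end{pmatrix}.
\end{equation}
With $w^2=z$, the dual system is the matrix Dyson equation $\Pi=-(w\Id+\cS[\Pi])^{-1}$ in block form (see Lemma~\ref{Lemma_Linearization}). Such equations are usually studied through contraction or stability estimates (cf.\ \cite{HRS,AEK,LVP}). General comparisons with Gaussian and free models are developed in \cite{BvH,BBvH}. None of these results is used here.

The path (\ref{Eq_Path}) is a characteristic of the Dyson equation. The method of characteristics goes back to Pastur \cite{Pastur}. It was combined with Gr\"onwall's inequality in the proof of a local semicircle law by von Soosten and Warzel \cite{vSW}, and Ma and Misiakiewicz \cite{MM} apply it to linearized sample covariance matrices. Those works let the random matrix evolve by a stochastic differential equation. At a fixed distance from the real axis it turns out to be enough to multiply $\bH$ by $t$ and to follow the characteristic down to $t=0$, where no randomness is left.

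The one-entry expansion is a form of the approximate integration by parts of \cite{KKP}. The combination of rank bounds with McDiarmid's inequality appears in \cite{GL} and in Lemma~6.1 of \cite{Deitmar}. Brouwer's theorem is applied to a scalar self-consistent equation in \cite{AL}, for example. The enlarged model in Section~\ref{Section_ProofDetEquiv} is the ``meta model'' of \cite{Deitmar}. It serves there to construct the solution, and here it also gives uniqueness.

\section{Main results}

\begin{assumption}[Standing assumptions]\label{Assumption}\
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $d/n\le c_*$ for a constant $c_*\ge1$.
\item\label{A2} $\sum_r\|A_r\|^2\le\sigma^2$ and $\sum_r\|B_r\|^2\le\sigma^2$ for a constant $\sigma^2>0$.
\item\label{A3} The entries of $\bX$ are independent and complex-valued, with $\E[\bX_{i,j}]=0$, $\E[|\bX_{i,j}|^2]=1$ and $\E[|\bX_{i,j}|^3]\le C_3$.
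\end{enumerate}
\end{assumption}

\begin{remark}[Discussion of assumptions]\label{Remark_Assumptions}
Conditions \ref{A1} and \ref{A2} are those of \cite{Deitmar}. By Cauchy--Schwarz, \ref{A2} gives
\begin{equation}\label{Eq_CS}
\sum_{r=1}^R\|A_r\|\,\|B_r\|\le\sigma^2 .
\end{equation}
In place of \ref{A3}, sixth moments bounded by $C_6$ are assumed in \cite{Deitmar}, so that one may take $C_3=\sqrt{C_6}$. A fourth assumption made there bounds the smallest eigenvalues of $\sum_rA_rA_r^*$, $\sum_rB_r^*B_r$, $\bG^{(A)}$ and $\bG^{(B)}$ from below by some $\tau>0$. It is not needed here.
\end{remark}

\begin{definition}[Spectral domain]
For $\eta,\kappa>0$, put $\bD(\eta,\kappa)=\{z\in\C\mid\Im(z)\ge\eta,\ |z|\le\kappa\}$.
\end{definition}

\begin{theorem}[Non-asymptotic resolvent approximation]\label{Thm_Main}
Let \ref{A1}--\ref{A3} hold and let $\eta,\kappa>0$. There is a constant $\cC=\cC(c_*,\sigma^2,C_3,\eta,\kappa)$ such that, for all $x>0$, all deterministic $M\in\C^{d\times d}$ and $\tilde M\in\C^{n\times n}$, and with $\epsilon=\cC(1+Rx)/\sqrt n$,
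\begin{align}
\bP\Big(\sup_{z\in\bD(\eta,\kappa)}\Big|\frac1n\tr\big(M(\bR(z)-P(z))\big)\Big|>\epsilon\|M\|\Big)&\le e^{-x^2},\label{Eq_MainA}\\
\bP\Big(\sup_{z\in\bD(\eta,\kappa)}\Big|\frac1n\tr\big(\tilde M(\tilde\bR(z)-\tilde P(z))\big)\Big|>\epsilon\|\tilde M\|\Big)&\le e^{-x^2},\label{Eq_MainB}\\
\bP\Big(\sup_{z\in\bD(\eta,\kappa)}\ \max_{J\in\{A,B\}}\big\|\hat\delta^{(J)}(z)-\delta^{(J)}(z)\big\|>\epsilon\sigma^2\Big)&\le2R^2e^{-x^2}.\label{Eq_MainDelta}
\end{align}
\end{theorem}

\begin{corollary}[Theorem 2.4 of \cite{Deitmar}]\label{Cor_Deitmar}
Let the assumptions of \cite{Deitmar} hold (see Remark~\ref{Remark_Assumptions}), and let $(\dA(z),\dB(z))$ be the solution of (\ref{Eq_Dual}) with positive definite imaginary parts. For $\eta,\kappa>0$ there is a constant $\cC'=\cC'(c_*,\sigma^2,C_6,\eta,\kappa)$ such that, for all $n\ge1$, all $\teps\in(0,1)$ and all deterministic $M,\tilde M$ with $\|M\|,\|\tilde M\|\le\sigma^2$, each of the two events
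\begin{align*}
&\Big\{\forall z\in\bD(\eta,\kappa):\ \big\|\hat\delta^{(A)}(z)-\dA(z)\big\|,\ \big\|\hat\delta^{(B)}(z)-\dB(z)\big\|\le R\,\cC'n^{\frac{\teps-1}2}\Big\},\\
&\Big\{\forall z\in\bD(\eta,\kappa):\ \big|\tfrac1n\tr\big(M(\bR(z)-P(z))\big)\big|,\ \big|\tfrac1n\tr\big(\tilde M(\tilde\bR(z)-\tilde P(z))\big)\big|\le R\,\cC'n^{\frac{\teps-1}2}\Big\}
\end{align*}
has probability at least $1-\cC'R^2n\exp\big(-\frac{n^{\teps}}{\cC'R^2}\big)$.
\end{corollary}

\begin{remark}[The constant]
Gr\"onwall's inequality makes $\cC$ exponential in $\kappa/\eta^2$. The theorem in \cite{Deitmar} leaves the dependence on $\eta$ unspecified, but the constants in its proof are polynomial in $1/\eta$. Both statements concern fixed $\eta$, and no local law is claimed here.
\end{remark}

\section{Supporting theorem}
Both Theorem~\ref{Thm_DetEquiv} and Theorem~\ref{Thm_Main} are derived from the following estimate. It applies to every admissible pair, so it presupposes neither existence nor uniqueness.

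\begin{theorem}[Approximation in mean]\label{Thm_Mean}
Let \ref{A1}--\ref{A3} hold and let $\eta,\kappa>0$. There is a constant $C=C(c_*,\sigma^2,C_3,\eta,\kappa)$ with the following property. If $z\in\bD(\eta,\kappa)$ and $P,\tilde P$ belong to a pair that is admissible at $z$, then all deterministic $M,\tilde M$ satisfy
\[
\E\Big|\frac1n\tr\big(M(\bR(z)-P)\big)\Big|\le\frac{C\|M\|}{\sqrt n}
\qquad\text{and}\qquad
\E\Big|\frac1n\tr\big(\tilde M(\tilde\bR(z)-\tilde P)\big)\Big|\le\frac{C\|\tilde M\|}{\sqrt n}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{Thm_Mean}}\label{Section_ProofMean}
Two lemmas are needed. Their proofs are given in Section~\ref{Section_Lemmas}.

\begin{lemma}[Linearization]\label{Lemma_Linearization}
Let $z\in\C^+$, and let $w$ be its square root with $\Re(w),\Im(w)>0$. The diagonal blocks of $(\bH-w\Id)^{-1}$ are $w\bR(z)$ and $w\tilde\bR(z)$. For any pair admissible at $z$, the matrix $\Pi=w\diag(P,\tilde P)$ satisfies
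\begin{equation}\label{Eq_Dyson}
\Pi=-(w\Id+\cS[\Pi])^{-1}\qquad\text{and}\qquad\Im(\cS[\Pi])\succeq0 .
\end{equation}
\end{lemma}

\begin{lemma}[One-entry expansion]\label{Lemma_Expansion}
Let \ref{A1}--\ref{A3} hold. Let $t\in[0,1]$ and $v>0$, let $W$ be deterministic with $\Im(W)\succeq v\Id$, and put $\rG=(t\bH-W)^{-1}$. There is a constant $K=K(c_*,\sigma^2,C_3,v)$ such that
\begin{equation}\label{Eq_Fluct}
\E\Big|\frac1n\tr\big(T(\rG-\E[\rG])\big)\Big|\le\frac{K\|T\|}{\sqrt n}
\end{equation}
for every deterministic $T$, and
\begin{equation}\label{Eq_IBP}
\Big\|\,\E[\rG\bH\rG]+2t\,\E\big[\rG\,\cS[\E[\rG]]\,\rG\big]\Big\|_1\le K\sqrt n .
\end{equation}
\end{lemma}

Also note that the triangle inequality and (\ref{Eq_CS}) give
\begin{equation}\label{Eq_SBound}
\|\cS[T]\|\le\frac1n\sum_{r,s=1}^R\Big(\|A_r\|\|A_s\|\,\big|\tr(B_s^*B_rT_{22})\big|+\|B_r\|\|B_s\|\,\big|\tr(A_rA_s^*T_{11})\big|\Big)\le\frac{2\sigma^4}n\|T\|_1 .
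\end{equation}
Now fix $z\in\bD(\eta,\kappa)$ and an admissible pair, and take $w$ and $\Pi$ from Lemma~\ref{Lemma_Linearization}. Since $\Im(z)=2\Re(w)\Im(w)$, one has $\Im(w)\ge v:=\eta/(2\sqrt\kappa)$.

\begin{enumerate}[label=\roman*)]
\item \textit{The path}:\\
For $t\in[0,1]$, define
\begin{equation}\label{Eq_Path}
\rG_t=(t\bH-W_t)^{-1},\qquad W_t=w\Id+(1-t^2)\cS[\Pi].
\end{equation}
By (\ref{Eq_Dyson}), $\Im(W_t)\succeq v\Id$, so $\|\rG_t\|\le1/v$ by (\ref{Eq_InvBound}). The endpoints are
\[
\rG_0=\Pi\qquad\text{and}\qquad\rG_1=(\bH-w\Id)^{-1}.
\]

\item \textit{The derivative of the error}:\\
Put $\Delta_t=\E[\rG_t]-\Pi$, so that $\Delta_0=0$. The derivative $\partial_t\rG_t=-\rG_t(\bH+2t\cS[\Pi])\rG_t$ is bounded in norm by the integrable variable $v^{-2}(\|\bH\|+2\|\cS[\Pi]\|)$, so it may be taken under the expectation. Inserting (\ref{Eq_IBP}) yields
\[
\partial_t\Delta_t=2t\,\E\big[\rG_t\,\cS[\Delta_t]\,\rG_t\big]+D_t\qquad\text{with}\qquad\|D_t\|_1\le K\sqrt n .
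\]

\item \textit{Gr\"onwall's inequality}:\\
As $d+n\le2c_*n$, the bound (\ref{Eq_SBound}) gives
\[
\big\|\rG_t\,\cS[\Delta_t]\,\rG_t\big\|_1\le\frac{2c_*n}{v^2}\|\cS[\Delta_t]\|\le\frac{4c_*\sigma^4}{v^2}\|\Delta_t\|_1 .
\]
With $L=8c_*\sigma^4/v^2$, it follows that $\|\Delta_t\|_1\le K\sqrt n+L\int_0^t\|\Delta_s\|_1\,ds$, and hence
\[
\|\Delta_1\|_1\le Ke^L\sqrt n .
\]

\item \textit{Conclusion}:\\
Together with (\ref{Eq_Fluct}), this shows $\E|\frac1n\tr(T(\rG_1-\Pi))|\le K(1+e^L)\|T\|/\sqrt n$ for every deterministic $T$. Choose $T=w^{-1}\diag(M,0)$ and $T=w^{-1}\diag(0,\tilde M)$. By Lemma~\ref{Lemma_Linearization} and $|w|\ge v$, the theorem holds with $C=K(1+e^L)/v$.\qed
\end{enumerate}

\section{Proof of Theorem~\ref{Thm_DetEquiv}}\label{Section_ProofDetEquiv}
\begin{enumerate}[label=\roman*)]
\item \textit{Existence}:\\
Fix $z\in\C^+$. Let $\cK_p$ be the non-empty compact convex set of all $Q\in\C^{p\times p}$ with
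\[
\|Q\|\le1/\Im(z),\qquad\Im(Q)\succeq0,\qquad\Im(zQ)\succeq0 .
\]
For $(Q,\tilde Q)\in\cK_d\times\cK_n$, put $\dA=\cT_A[Q]$ and $\dB=\cT_B[\tilde Q]$. Then $V=\Id_d+\cA[\dB]$ satisfies $\Im(V)\succeq0$ and $\Im(zV)\succeq\Im(z)\Id_d$. By (\ref{Eq_InvBound}) and (\ref{Eq_ImInv}), the matrix $P=-(zV)^{-1}$ exists, lies in $\cK_d$ and has $\Im(P)\succ0$. Likewise $\tilde P\in\cK_n$ and $\Im(\tilde P)\succ0$.

The continuous map $(Q,\tilde Q)\mapsto(P,\tilde P)$ therefore has a fixed point by Brouwer's theorem, and the corresponding pair $(\dA,\dB)$ is admissible. It satisfies $\Im(\dA)=\cT_A[\Im(P)]\succeq\lambda_{\min}(\Im(P))\,\bG^{(A)}$, and similarly for $\dB$. This gives strict positivity when the Gram matrices are non-singular.

\item \textit{Uniqueness}:\\
For $m\in\N$, consider the model with coefficients $A_r\otimes\Id_m$ and $B_r\otimes\Id_m$ and with a $(dm\times nm)$-matrix $\bX^{(m)}$ of independent real standard normal entries. Its objects carry an index $m$. It satisfies \ref{A1}--\ref{A3} with constants that do not depend on $m$.

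Since $\frac1{nm}\tr(Q\otimes\Id_m)=\frac1n\tr(Q)$, any pair that is admissible at $z$ for the original model is also admissible for this one, with $P\otimes\Id_m$ and $\tilde P\otimes\Id_m$ in place of $P$ and $\tilde P$. Apply Theorem~\ref{Thm_Mean} to the test-matrices $A_rA_s^*\otimes\Id_m$, $B_s^*B_r\otimes\Id_m$ and $\Id_{nm}$. As $m\to\infty$,
\begin{equation}\label{Eq_Limit}
\E\big[\hat\delta^{(A,m)}(z)\big]\to\dA,\qquad
\E\big[\hat\delta^{(B,m)}(z)\big]\to\dB,\qquad
\E\big[\tfrac1{nm}\tr\tilde\bR^{(m)}(z)\big]\to\tfrac1n\tr\tilde P .
\end{equation}
The left-hand sides do not depend on the pair, which proves uniqueness and completes (a).

\item \textit{Proof of (b)}:\\
By the spectral theorem, the left-hand sides of (\ref{Eq_Limit}) are Stieltjes transforms of positive semi-definite measures on $[0,\infty)$ with total masses $\bG^{(A)}$, $\bG^{(B)}$ and $1$. The first of them is $I\mapsto\E\big[\cT_A^{(m)}[\mathbf 1_I(\bS^{(m)})]\big]$, and the other two are formed in the same way from $\tilde\bS^{(m)}$. The mass that each puts on $(\ell,\infty)$ is at most $\bP(\|\bS^{(m)}\|>\ell)$ times its total mass.

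By (\ref{Eq_CS}), $\|\bS^{(m)}\|\le\sigma^4\|\bX^{(m)}\|^2/(nm)$. Theorem~II.13 of \cite{DS} gives $\bP(\|\bX^{(m)}\|>\sqrt{dm}+\sqrt{nm}+y)\le e^{-y^2/2}$ for $y>0$. Hence $\bP(\|\bS^{(m)}\|>\ell)\to0$ for each $\ell>\sigma^4(1+\sqrt{c_*})^2$.

The entries of a positive semi-definite measure are dominated in variation by its trace, so Prokhorov's theorem provides weak limits along a subsequence. These have the asserted masses and supports. By (\ref{Eq_Limit}), their Stieltjes transforms are $\dA$, $\dB$ and $\frac1n\tr\tilde P$, and Stieltjes inversion shows that they are unique. Finally, (\ref{Eq_P}) gives $\tilde P=-\frac1z\Id_n-\cB[\dA]\tilde P$, so that $\frac1n\tr\tilde P=-\frac1z-\sum_{r,s}\dA_{r,s}\dB_{r,s}$.\qed
\end{enumerate}

\section{Proof of Theorem~\ref{Thm_Main}}\label{Section_ProofMain}
Let $C$ be the constant of Theorem~\ref{Thm_Mean} for the larger domain $\bD'=\bD(\eta/2,\kappa+\eta)$. Assume $M\ne0$ and $\kappa\ge\eta$, since (\ref{Eq_MainA}) is trivial otherwise. Define
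\[
g(z)=\frac1n\tr\big(M(\bR(z)-\E[\bR(z)])\big)\qquad\text{and}\qquad\Phi=\sup_{z\in\bD(\eta,\kappa)}|g(z)| .
\]
By Theorem~\ref{Thm_Mean}, the supremum in (\ref{Eq_MainA}) is at most $\Phi+C\|M\|/\sqrt n$, and $\E|g(z)|\le2C\|M\|/\sqrt n$ for $z\in\bD'$.

\begin{enumerate}[label=\roman*)]
\item \textit{The mean of $\Phi$}:\\
The function $g$ is holomorphic on $\C^+$, and the disc of radius $\eta/2$ around any point of $\bD(\eta,\kappa)$ lies in $\bD'$. The mean value property bounds $\Phi$ by $\frac4{\pi\eta^2}$ times the area integral of $|g|$ over $\bD'$. Thus
\[
\E[\Phi]\le8\Big(1+\frac\kappa\eta\Big)^2\,\frac{C\|M\|}{\sqrt n}.
\]

\item \textit{Concentration of $\Phi$}:\\
Replacing one column of $\bX$ changes $\bY$ by a matrix of rank at most $R$, and so changes $\bS$ by a matrix of rank at most $2R$. By the resolvent identity, $\bR(z)$ changes by a matrix of rank at most $2R$, whose norm is at most $2/\eta$. Hence $\Phi$ changes by at most $b=4R\|M\|/(\eta n)$.

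For a function of $n$ independent arguments with differences bounded by $b$, McDiarmid's inequality (Theorem~6.2 of \cite{BLM}) states that $\bP(\Phi>\E[\Phi]+y)\le\exp(-2y^2/(nb^2))$. The choice $y=b\sqrt n\,x$ proves (\ref{Eq_MainA}) with
\[
\cC=C+8(1+\kappa/\eta)^2C+4/\eta .
\]
The same argument applied to $\tilde\bS$ proves (\ref{Eq_MainB}).

\item \textit{The matrix-valued Stieltjes transforms}:\\
Apply (\ref{Eq_MainA}) and (\ref{Eq_MainB}) to the $2R^2$ matrices $A_rA_s^*$ and $B_s^*B_r$, and use (\ref{Eq_Dual}). Outside an event of probability at most $2R^2e^{-x^2}$, all $r,s\le R$ and $z\in\bD(\eta,\kappa)$ satisfy
\[
\big|\hat\delta^{(A)}_{r,s}(z)-\dA_{r,s}(z)\big|\le\epsilon\|A_r\|\|A_s\|,\qquad
\big|\hat\delta^{(B)}_{r,s}(z)-\dB_{r,s}(z)\big|\le\epsilon\|B_r\|\|B_s\| .
\]
By \ref{A2}, both differences then have Frobenius norm at most $\epsilon\sigma^2$. This proves (\ref{Eq_MainDelta}).\qed
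\end{enumerate}

\subsection{Proof of Corollary~\ref{Cor_Deitmar}}
The Gram matrices are non-singular by assumption. By Theorem~\ref{Thm_DetEquiv}(a), a solution with positive definite imaginary parts exists and is the unique admissible pair. Apply Theorem~\ref{Thm_Main} with $C_3=\sqrt{C_6}$ and $x=n^{\teps/2}/R$, and put $\cC'=\max(2,2\sigma^2\cC)$. Then $\epsilon\sigma^2\le\cC'n^{(\teps-1)/2}$, and each of the two events fails with probability at most
\[
2R^2\exp\Big(-\frac{n^{\teps}}{R^2}\Big)\le\cC'R^2n\exp\Big(-\frac{n^{\teps}}{\cC'R^2}\Big).
\]
This is the claimed bound.\qed

\section{Proofs of Lemmas}\label{Section_Lemmas}

\subsection{Proof of Lemma~\ref{Lemma_Linearization}}
The first claim follows from $(\bH-w\Id)^{-1}=(\bH+w\Id)(\bH^2-z\Id)^{-1}$ and $\bH^2=\diag(\bS,\tilde\bS)$. By (\ref{Eq_Dual}),
\[
\cS[\Pi]=\diag\big(\cA[w\dB],\cB[w\dA]\big),
\]
so (\ref{Eq_P}) gives $-(w\Id+\cS[\Pi])^{-1}=\frac zw\diag(P,\tilde P)=\Pi$.

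Since $\Im(\Id_d+\cA[\dB])\succeq0$, the identity (\ref{Eq_ImInv}) shows $\Im(zP)\succeq0$. Hence both $\dA$ and $z\dA=\cT_A[zP]$ have positive semi-definite imaginary part. As $w=(z+|z|)/(2\Re(w))$ is a positive combination of $z$ and $1$, it follows that $\Im(w\dA)\succeq0$. In the same way $\Im(w\dB)\succeq0$, and therefore $\Im(\cS[\Pi])\succeq0$.\qed

\subsection{Proof of Lemma~\ref{Lemma_Expansion}}
Write $a\lesssim a'$ if $a\le K'a'$ for a constant $K'$ depending only on $c_*,\sigma^2,C_3$ and $v$.

\begin{enumerate}[label=\roman*)]
\item \textit{Removing one entry}:\\
For $\alpha=(i,j)$ with $i\le d$ and $j\le n$, and with standard unit vectors $e_i\in\C^d$, $e_j\in\C^n$, put
\[
U_\alpha=\frac1{\sqrt n}\begin{pmatrix}0&\sum_rA_re_ie_j^\top B_r\\0&0\end{pmatrix},\qquad
\bH_\alpha=\bX_\alpha U_\alpha+\overline{\bX_\alpha}\,U_\alpha^* .
\]
Then $\bH=\sum_\alpha\bH_\alpha$. By (\ref{Eq_CS}), $\|\bH_\alpha\|_1\le\beta|\bX_\alpha|$ with $\beta=2\sigma^2/\sqrt n$. The matrix $\Ga=(t(\bH-\bH_\alpha)-W)^{-1}$ does not depend on $\bX_\alpha$. By (\ref{Eq_InvBound}), both $\rG$ and $\Ga$ have norm at most $1/v$, and the resolvent identity gives
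\begin{equation}\label{Eq_Remove}
\rG-\Ga=-t\,\rG\bH_\alpha\Ga=-t\,\Ga\bH_\alpha\rG,\qquad
\|\rG-\Ga\|_1\le\frac{\beta|\bX_\alpha|}{v^2}.
\end{equation}

\item \textit{Proof of (\ref{Eq_Fluct})}:\\
Let $f$ and $f_\alpha$ be square-integrable functions of independent variables $(\bX_\alpha)$, where $f_\alpha$ does not depend on $\bX_\alpha$. The Efron--Stein inequality (Theorem~3.1 of \cite{BLM}, applied to real and imaginary parts) states that $\E|f-\E[f]|^2\le\sum_\alpha\E|f-f_\alpha|^2$. For $f=\frac1n\tr(T\rG)$ and $f_\alpha=\frac1n\tr(T\Ga)$, the right-hand side is by (\ref{Eq_Remove}) at most
\[
dn\cdot\frac{\|T\|^2\beta^2}{n^2v^4}\lesssim\frac{\|T\|^2}n .
\]

\item \textit{Averaging over one entry}:\\
Define the deterministic linear map $\cS_\alpha$ by $\cS_\alpha[T]=\E[\bH_\alpha T\bH_\alpha]$ for deterministic $T$. It satisfies $\|\cS_\alpha[T]\|_1\le\beta^2\|T\|$. The two identities in (\ref{Eq_Remove}) give
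\[
\rG\bH_\alpha\rG=\Ga\bH_\alpha\Ga-t\,(\rG+\Ga)\bH_\alpha\Ga\bH_\alpha\rG .
\]
Replace $\rG$ by $\Ga$ on the right-hand side. By (\ref{Eq_Remove}), the error has trace norm at most $3\beta^3|\bX_\alpha|^3/v^4$. Since $\bX_\alpha$ is centered and independent of $\Ga$, the resulting expression has expectation $-2t\,\E[\Ga\cS_\alpha[\Ga]\Ga]$.

Changing the three occurrences of $\Ga$ in $\Ga\cS_\alpha[\Ga]\Ga$ back to $\rG$ causes an error of trace norm at most $3\beta^3|\bX_\alpha|/v^4$. Summing over the $dn$ indices $\alpha$ gives
\begin{equation}\label{Eq_Sum}
\Big\|\,\E[\rG\bH\rG]+2t\,\E\Big[\rG\Big(\sum_\alpha\cS_\alpha[\rG]\Big)\rG\Big]\Big\|_1\le dn\,\frac{(3C_3+6)\beta^3}{v^4}\lesssim\sqrt n .
\end{equation}

\item \textit{Summing the maps $\cS_\alpha$}:\\
Multiplying out shows that $\sum_\alpha(U_\alpha TU_\alpha^*+U_\alpha^*TU_\alpha)=\cS[T]$. With $\theta_\alpha=\E[\bX_\alpha^2]$, one therefore has
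\[
\sum_\alpha\cS_\alpha[T]=\cS[T]+\cS'[T]+\cS'[T^*]^*,\qquad\text{where}\qquad\cS'[T]=\sum_\alpha\theta_\alpha U_\alpha TU_\alpha .
\]
The only non-zero block of $\cS'[T]$ is $\frac1n\sum_{r,s}A_r\Theta_{r,s}B_s$, where $\Theta_{r,s}$ is the $(d\times n)$-matrix with entries $\theta_{(i,j)}(B_rT_{21}A_s)_{j,i}$. Since $|\theta_\alpha|\le1$,
\[
\|\Theta_{r,s}\|\le\|\Theta_{r,s}\|_F\le\|B_rT_{21}A_s\|_F\le\sqrt n\,\|B_r\|\,\|A_s\|\,\|T\| .
\]
By (\ref{Eq_CS}), this implies $\|\cS'[T]\|\le\sigma^4\|T\|/\sqrt n$.

\item \textit{Proof of (\ref{Eq_IBP})}:\\
The first inequality in (\ref{Eq_SBound}), together with (\ref{Eq_Fluct}) and (\ref{Eq_CS}), gives $\E\|\cS[\rG-\E[\rG]]\|\lesssim n^{-1/2}$. By (iv), the matrix $\bm Z=\sum_\alpha\cS_\alpha[\rG]-\cS[\E[\rG]]$ thus satisfies $\E\|\bm Z\|\lesssim n^{-1/2}$. Consequently,
\[
\E\|\rG\bm Z\rG\|_1\le\frac{2c_*n}{v^2}\,\E\|\bm Z\|\lesssim\sqrt n ,
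\]
and (\ref{Eq_IBP}) follows from (\ref{Eq_Sum}).\qed
\end{enumerate}

\section*{List of symbols}
\begin{tabular}{@{}ll}
$\cA,\cB,\cT_A,\cT_B$ & positivity-preserving maps built from the coefficients (Subsection~1.1)\\
$\dA,\dB$ & the admissible pair, see (\ref{Eq_Dual})\\
$P,\tilde P$ & deterministic equivalents of $\bR$ and $\tilde\bR$, see (\ref{Eq_P})\\
$\bH,\cS$ & linearized data-matrix and its self-energy, see (\ref{Eq_HS})\\
$w,\Pi$ & square root of $z$ and solution of the Dyson equation (\ref{Eq_Dyson})\\
$\rG_t$ & the interpolating resolvent, see (\ref{Eq_Path})\\
$\|\cdot\|,\ \|\cdot\|_F,\ \|\cdot\|_1$ & spectral, Frobenius and trace norm
\end{tabular}

\end{document}
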